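\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{define}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A short proof of the revenue bound for VCG with duplicates\\ under $\alpha$-strongly regular distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution is $\alpha$-Strongly Regular ($\alpha$-SR) when its virtual valuation function grows at rate at least $\alpha$. Cole and Rao showed that for such distributions, in any downward-closed environment, running VCG with one duplicate of each bidder earns at least an $\alpha/(2+\alpha)$ fraction of the optimal revenue from the original bidders. Their proof compares each distribution with a worst-case power law.

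We give a direct proof with the same constant. It applies the inequality defining $\alpha$-SR distributions to the values of a winner and its losing duplicate, and takes expectations using Myerson's identity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller who does not know the bidders' value distributions can often make up for this by attracting more bidders. Bulow and Klemperer~\cite{BK} established this for a single item and i.i.d.\ regular values. Hartline and Roughgarden~\cite{HR} considered downward-closed environments with non-identical Monotone Hazard Rate (MHR) distributions. They showed that once every bidder is duplicated, the Vickrey-Clarke-Groves (VCG) mechanism earns at least a third of the optimal revenue from the original bidders.

The $\alpha$-Strongly Regular ($\alpha$-SR) distributions of Cole and Roughgarden~\cite{CR1} range from the regular distributions, at $\alpha=0$, to the MHR distributions, at $\alpha=1$. Cole and Rao~\cite{CRao} extended the guarantees of several mechanisms to this class. The subject of this paper is their lead result, Theorem~1 in~\cite{CRao}, which gives an approximation factor of $(2+\alpha)/\alpha$ for VCG with duplicates.

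Their analysis follows~\cite{HR} in treating one bidder and its duplicate at a time. Let $H$ be the higher of the pair's two values and let $\phi$ be their virtual valuation function. The task is to show that, for every threshold $t$,
\begin{equation}\label{eq:old}
\E[H \mid H\ge t]\;\le\;\frac{2+\alpha}{\alpha}\;\E[\phi(H)\mid H\ge t].
\end{equation}
This occupies Lemmas~1--5 in~\cite{CRao}. A differential inequality gives a lower bound on the density, which is used to prove a single crossing property with respect to a worst-case distribution. After rescaling, this yields a comparison of $\int(1-F)$ with $\int(1-F)^2$, and hence the case $t=0$. A monotonicity argument then handles $t>0$.

Schweizer and Szech~\cite{SS} independently studied the same class, under the name $\lambda$-regularity, and related it to $\rho$-concavity and the convex transform order. As reported in~\cite{CRao}, they too obtained the case $t=0$ of~\eqref{eq:old}. More recently, Feng and Jin~\cite[Theorem~15]{FJ} extended the factor of $3$ to quasi-MHR distributions, again arguing pair by pair. That class excludes the power-law tails that arise when $\alpha<1$.

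Our proof uses the virtual value of the \emph{losing} member of the pair. Let $L$ be the lower of the two values. By the definition of $\alpha$-SR distributions,
\[
H\;\le\;L+\frac{1}{\alpha}\,\phi(H)+\frac{1}{\alpha}\,\bigl(-\phi(L)\bigr).
\]
Integrated over the event that the pair is served, each of $L$, $\phi(H)$ and $-\phi(L)$ is at most the pair's expected payment. The factor $1+\frac1\alpha+\frac1\alpha$ follows. All thresholds are handled at once, and no worst-case distribution, stochastic order or derivative of $\phi$ is needed.

Several ingredients come from earlier work. The reduction to a single pair and the use of welfare as the benchmark are from~\cite{HR}. The defining inequality has previously been applied to a value and the monopoly price~\cite{HR,CR1}; here the duplicate's value takes the place of that price. The fact that expected virtual values are non-negative underlies the argument of~\cite{BK}, and Chawla, Malec and Malekian~\cite{CMM} also bound the contribution of negative virtual values in expectation. Finally, comparing a monotone function at two independent draws is the device in the usual proof of Chebyshev's association inequality.

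Section~\ref{sec:prelims} gives the definitions and the form of Myerson's identity that we use. Section~\ref{sec:vcg} proves the theorem.

\section{Preliminaries}
\label{sec:prelims}

As in the setting of~\cite[Theorem~1]{CRao}, distributions are continuous. Each distribution $F$ is supported on an interval with endpoints $0\le a<b\le\infty$, and has a density $f$ that is positive on $(a,b)$. On $(a,b)$, its virtual valuation function is
\[
\phi(v)=v-\frac{1-F(v)}{f(v)}.
\]

\begin{define}[\cite{CR1}]\label{def:sr}
$F$ is called $\alpha$-SR when $\phi(w)-\phi(v)\ge\alpha(w-v)$ for all $a<v\le w<b$.
\end{define}

The next lemma is Myerson's identity~\cite{M} for a posted price. It is standard; we include a proof to confirm that heavy tails cause no difficulty.

\begin{lem}\label{lem:myerson}
Let $\alpha>0$ and let $v$ be drawn from an $\alpha$-SR distribution $F$. Then $v$ and $\phi(v)$ are integrable, and for every real $p$,
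\[
\E\bigl[\phi(v)\,\ind{v\ge p}\bigr]\;=\;\max\{p,a\}\cdot\Pr[v\ge p]\;\ge\;0.
\]
\end{lem}

\begin{proof}
The derivative of $-v(1-F(v))$ is $\phi(v)f(v)$. Thus, for $a<p<y<b$,
\begin{equation}\label{eq:ftc}
\int_p^y\phi(v)f(v)\,dv=p(1-F(p))-y(1-F(y)).
\end{equation}
The right-hand side is at most $p$, so Definition~\ref{def:sr} gives $\alpha\int_p^y(v-p)f(v)\,dv\le p+|\phi(p)|$ for all such $y$. Hence $\E[v]<\infty$. It follows that $\E|\phi(v)|\le2\E[v]<\infty$, and that $y(1-F(y))\to0$ as $y\to b$. Letting $y\to b$ in~\eqref{eq:ftc} proves the identity for $a<p<b$. The case $p\le a$ follows by letting $p$ decrease to $a$, and for $p\ge b$ both sides are zero.
\end{proof}

\section{Revenue of VCG with Duplicates}
\label{sec:vcg}

An environment consists of bidders $1,\dots,n$ and a family $\mathcal S$ of feasible sets of winners. It is downward-closed if every subset of a feasible set is feasible. Bidder $i$ has value $v_i\sim F_i$ and its duplicate has value $v_i'\sim F_i$, with all $2n$ values independent. With duplicates, a feasible outcome selects a set $S\in\mathcal S$ and serves exactly one member of each pair $i\in S$. VCG selects an outcome of maximum welfare, and each winner pays the loss in welfare that its presence causes the others. The benchmark is the largest expected revenue of an incentive-compatible, individually rational mechanism for the original $n$ bidders.

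\begin{thm}[\cite{CRao} for $\alpha<1$; \cite{HR} for $\alpha=1$]\label{thm:main}
Let $0<\alpha\le1$, and consider a downward-closed environment whose bidders have independent values with $\alpha$-SR distributions. Then the optimal expected revenue without duplicates is at most $\frac{2+\alpha}{\alpha}$ times the expected revenue of VCG with duplicates.
\end{thm}

\begin{proof}
We ignore ties, which have probability zero, and bidders that belong to no feasible set. Let $H_i=\max\{v_i,v_i'\}$ and $L_i=\min\{v_i,v_i'\}$. Fix $i$ and the values of all the other pairs, and let
\[
A=\max_{S\in\mathcal S:\;i\notin S}\;\sum_{j\in S}H_j,
\qquad
B=\max_{S\in\mathcal S:\;i\in S}\;\sum_{j\in S\setminus\{i\}}H_j,
\qquad t=A-B.
\]
VCG serves pair $i$ exactly when $H_i\ge t$. In that case the higher member wins and pays $\max\{A,B+L_i\}-B=\max\{t,L_i\}$. As $t$ is independent of $(v_i,v_i')$, Lemma~\ref{lem:pair} below shows that pair $i$'s expected contribution to the welfare is at most $\frac{2+\alpha}{\alpha}$ times its expected payment. Averaging over the other values and summing over $i$ gives
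\[
\E\Bigl[\max_{S\in\mathcal S}\sum_{i\in S}H_i\Bigr]\;\le\;\frac{2+\alpha}{\alpha}\;\E[\text{revenue of VCG with duplicates}].
\]
An individually rational mechanism cannot collect more than its welfare in expectation. Since $v_i\le H_i$, the left-hand side is therefore at least the optimal revenue without duplicates.
\end{proof}

\begin{lem}\label{lem:pair}
Let $\alpha>0$, let $v,v'$ be independent draws from an $\alpha$-SR distribution, and let $t$ be real. Write $H=\max\{v,v'\}$, $L=\min\{v,v'\}$, $x=\ind{H\ge t}$, and $R=\E[\max\{t,L\}\,x]$. Then
\[
\E[Hx]\;\le\;\frac{2+\alpha}{\alpha}\,R.
\]
\end{lem}

\begin{proof}
$R$ is the expected revenue of a second-price auction with reserve $t$. For fixed $v'$, the bidder with value $v$ faces the posted price $p=\max\{t,v'\}\ge a$, and symmetrically for the other bidder. Applying Lemma~\ref{lem:myerson} to each of them and adding gives
\begin{equation}\label{eq:winner}
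\E[\phi(H)\,x]=R.
\end{equation}
For fixed $v'$, the indicator $x$ also has the form $\ind{v\ge p}$, with $p=t$ if $v'<t$ and $p=a$ otherwise. So $\E[\phi(v)\,x]\ge0$ by Lemma~\ref{lem:myerson}, and likewise $\E[\phi(v')\,x]\ge0$. Since $\phi(v)+\phi(v')=\phi(H)+\phi(L)$, it follows that
\begin{equation}\label{eq:loser}
-\E[\phi(L)\,x]\;\le\;\E[\phi(H)\,x]=R.
\end{equation}
Finally, $H\le L+(\phi(H)-\phi(L))/\alpha$ by Definition~\ref{def:sr}, and $\E[Lx]\le R$ by the definition of $R$. Therefore
\[
\E[Hx]\;\le\;\E[Lx]+\frac{\E[\phi(H)\,x]-\E[\phi(L)\,x]}{\alpha}\;\le\;R+\frac{2R}{\alpha}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We close with two remarks.

First, the inequalities on which the earlier proof was built now follow as consequences. Substituting~\eqref{eq:winner} into Lemma~\ref{lem:pair} and dividing by $\Pr[H\ge t]$, when this is positive, gives~\eqref{eq:old}, which is Lemma~1 in~\cite{CRao}. Taking $t=0$ gives $\E[H]\le\frac{2+\alpha}{\alpha}\E[L]$, their Lemma~5. As $\E[L]=\int_0^\infty(1-F)^2$ and $\E[H]+\E[L]=2\int_0^\infty(1-F)$, this in turn gives their Lemma~4, namely $\frac{\alpha}{1+\alpha}\int_0^\infty(1-F)\le\int_0^\infty(1-F)^2$.

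Second, the proof shows why the distribution
\[
F^{\alpha}(v)=1-\Bigl(1+\frac{1-\alpha}{\alpha}\,v\Bigr)^{-1/(1-\alpha)},\qquad v\ge0,\quad 0<\alpha<1,
\]
of~\cite{CR1} is a worst case for Lemma~\ref{lem:pair}. Its virtual valuation function is $\phi(v)=\alpha(v-1)$, so Definition~\ref{def:sr} holds with equality. When $t=0$ we have $\E[Lx]=R$, and~\eqref{eq:loser} is an equality because $\E[\phi(v)]=a=0$. Thus every step in the proof of the lemma is tight.

\end{document}
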